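# A short proof of the Kellendonk–Yassawi theorem on Ellis morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellendonk and Yassawi gave conditions under which a morphism between the Ellis semigroups of two minimal systems is induced by a factor map. We give a short, self-contained proof of their theorem, with one hypothesis fewer. It consists of one cancellation in a group and one inclusion of kernels. It needs neither the maximal equicontinuous factor of a minimal ideal nor the structure theory of completely simple semigroups. We also give a direct proof that the Ellis semigroup is a complete conjugacy invariant on their class of systems.

## 1. The theorem

### Setting

Let a group $T$ act minimally by homeomorphisms on compact Hausdorff spaces $X$ and $X'$. The Ellis semigroup $E=E(X)$ is the closure of the image of $T$ in $X^X$. An *Ellis morphism* is a continuous homomorphism $\Phi:E(X)\to E(X')$ that sends the action of each $t\in T$ on $X$ to its action on $X'$.

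Fix such a $\Phi$, and let $E$ act on both spaces by writing
$$fy':=\Phi(f)(y')\qquad(f\in E,\ y'\in X').$$
A factor map $\phi:X\to X'$ *induces* $\Phi$, written $\Phi=\phi_*$, if $\phi(fy)=f\phi(y)$ for all $f\in E$ and $y\in X$.

Fix a minimal left ideal $L=Ee$, where $e$ is idempotent. Let $J$ be the set of idempotents of $L$, and put $G=eL$. This is a group with identity $e$ (Lemma 2). A point $y\in X$ *separates* $J$ if the map $p\mapsto py$ is injective on $J$.

Now let $T$ be abelian, and let $\pi:X\to Z$ and $\pi':X'\to Z'$ be the maximal equicontinuous factors. We use two textbook facts [1, Chapter 3].

- $Z$ and $Z'$ are compact abelian groups on which $T$ acts by translations. Any point may be taken as the origin.
- Two points are proximal if and only if some element of the Ellis semigroup maps them to the same point.

A point of $Z$ or $Z'$, and its fibre, are *singular* if the fibre contains two distinct proximal points. Otherwise they are *regular*.

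Let $S\subset E$ be the closure of the semigroup generated by the minimal idempotents. The *little structure group* $\Gamma$ is the subgroup of $G$ generated by $G\cap S$. (In [5] it is also described as generated by the entries of a sandwich matrix. In normalised form these are products of minimal idempotents. We use only that $\Gamma$ is generated by elements of $G\cap S$, so both descriptions are covered.)

Let $G^{fib}$ consist of the elements of $G$ that preserve the fibres of $\pi$. The system $X$ has *no extra spectrum* if $G^{fib}$ is the closure in $G$ of the normal subgroup generated by $\Gamma$.

### Statement

**Theorem 1** (Kellendonk–Yassawi [5, Theorem 3.5]). *Let $T$ be abelian and let $X$ have no extra spectrum. Let $x\in e\pi^{-1}(0)$ and $x'\in e\pi'^{-1}(0)$. There is a unique map $\theta:Z\to Z'$ with*
$$\theta(\pi(fx))=\pi'(fx')\qquad(f\in L).\tag{$*$}$$
*Suppose that*

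1. *every point in a singular fibre of $X$ separates $J$;*
2. *$\theta$ maps regular points to regular points;*
3. *every $g\in G$ that fixes $x$ also fixes $x'$.*

*Then $x\mapsto x'$ extends to a factor map $\phi:X\to X'$ with $\Phi=\phi_*$.*

The map $\widetilde{\Phi_{eq}}$ of [5] satisfies $(*)$ by its definition, so it equals $\theta$. Condition (3) is their condition $\Phi(\mathrm{stab}_G(x))\subset\mathrm{stab}_{G'}(x')$, where $G'=\Phi(e)E(X')\Phi(e)$. The statement in [5] also assumes that $X'$ has no extra spectrum. We do not need this, nor their standing assumption that the systems are not distal.

### Previous work and what is new

The only previous proof I know is the one in [5]. It has three stages.

- It identifies the maximal equicontinuous factor of the flow $L$ with a quotient $G/H$, compares this with $Z$, and obtains $\theta$ by functoriality (Theorem 2.6 and Corollary 2.7 there).
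- It reduces the problem to an inclusion between evaluation relations on the two minimal ideals (Lemma 3.1).
- It cuts these relations into pieces indexed by the equicontinuous factor, and characterises the regular and singular pieces using normal inverses and Green's relation $\mathcal R$ (Lemmas 3.3 and 3.4).

The contribution of this note is a proof that dispenses with the first and third stages.

- The equicontinuous factor of $L$ never appears. The map $\theta$ exists because a homomorphism into a group kills idempotents.
- No evaluation relation has to be characterised. Cancelling the group coordinate reduces the problem to two idempotents acting on one point, where hypotheses (1) and (2) apply directly.

The reduction (Proposition 3) is necessary and sufficient, and holds for every group $T$.

The tools are classical. Lemma 2 is due to Ellis [4], and we include its proof. Defining a map by $fx\mapsto fx'$ is a standard device, used for example in [2, 5]. Proposition 3 is a form of the familiar splitting of an invariant equivalence relation on a minimal ideal into a group part and a proximal part (see [3]), and I claim no priority for that idea. The alternative between singular and regular fibres is built into the hypotheses and is shared with [5].

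Section 2 contains the whole proof of Theorem 1. Section 3 is an application.

## 2. The proof

In Lemma 2 and Proposition 3 the group $T$ is arbitrary.

**Lemma 2.** *We have $ep=e$ for all $p\in J$. The set $G$ is a group with identity $e$, and $L=JG$.*

*Proof.* By minimality, $Lf=L$ for each $f\in L$. In particular $e\in Lp$ for $p\in J$, so $ep=e$.

Given $f\in L$, choose $k\in L$ with $kf=e$. Since $ke=k$, we get $(ek)(ef)=e$. So every element of the monoid $G$ has a left inverse, and $G$ is a group. Finally, $(fk)^2=fek=fk$ and $(fk)(ef)=fkf=f$, so $f\in JG$. ∎

**Proposition 3.** *Let $x\in eX$ and $x'\in eX'$. Then $x\mapsto x'$ extends to a factor map inducing $\Phi$ if and only if, for all $g\in G$ and $p,q\in J$,*

- **(A)** *$gx=x$ implies $gx'=x'$;*
- **(B)** *$pgx=qgx$ implies $pgx'=qgx'$.*

*Proof.* Necessity follows by applying the factor map. Conversely, assume (A) and (B). We claim that
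$$\phi(fx):=fx'\qquad(f\in L)$$
is well defined. By Lemma 2 it suffices to consider an equality $pgx=qhx$ with $p,q\in J$ and $g,h\in G$. Applying $e$ gives $gx=hx$. Then (A), applied to $g^{-1}h$, gives $gx'=hx'$. Also $pgx=qgx$, so (B) gives
$$pgx'=qgx'=qhx',$$
as claimed.

The sets $Lx$ and $Lx'$ are compact and invariant, so they equal $X$ and $X'$. Thus $\phi$ maps $X$ onto $X'$. It is continuous, because $f\mapsto fx'$ is continuous and $f\mapsto fx$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Finally, $\phi(x)=\phi(ex)=x'$, and
$$\phi(kfx)=kfx'=k\phi(fx)\qquad(k\in E,\ f\in L).$$
So $\phi$ is equivariant and induces $\Phi$. ∎

**Proof of Theorem 1.** The difference
$$\chi(f):=\pi(fy)-\pi(y)$$
is independent of $y\in X$ for $f\in T$, and hence, by continuity, for all $f\in E$. It follows that $\chi:E\to Z$ is a continuous homomorphism. The action on $X'$ gives $\chi':E\to Z'$ in the same way.

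Both homomorphisms vanish on idempotents. So idempotents preserve fibres, and in particular $\pi(fx)=\chi(f)$ and $\pi'(fx')=\chi'(f)$. An idempotent $p$ maps $y$ and $py$ to the same point, so these points are proximal. Hence, in either system,
$$\text{every idempotent fixes every point of a regular fibre.}\tag{R}$$

*The map $\theta$.* The closed subsemigroup $\ker\chi'$ contains all idempotents, so it contains $S$. Hence $G\cap\ker\chi'$ is a closed normal subgroup of $G$ containing $\Gamma$. Since $X$ has no extra spectrum,
$$G\cap\ker\chi=G^{fib}\subset\ker\chi'.$$
As $L=JG$, we have $\chi(G)=\chi(L)=\pi(Lx)=Z$. Therefore $\chi'=\theta\circ\chi$ on $G$ for a unique map $\theta:Z\to Z'$. The same identity then holds on $L=JG$, which is $(*)$.

*The map $\phi$.* We apply Proposition 3. Condition (A) is hypothesis (3). For (B), suppose $pgx=qgx$. If $\pi(gx)$ is singular, then $p=q$ by (1). Otherwise $\pi'(gx')=\theta(\pi(gx))$ is regular by (2), so $p$ and $q$ both fix $gx'$ by (R). In either case $pgx'=qgx'$. ∎

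## 3. The Ellis semigroup as a complete invariant

Let $T$ be abelian, and let $X_0$ be the set of points of $eX$ that lie in singular fibres. Following [5], call $X$ *strongly USF* (unique singular fibre) if $X_0$ is a single orbit of the automorphism group $\mathrm{Aut}(X)$. The system has *coincidence rank greater than one* if some fibre contains two points that are not proximal. For $X'$ all notions are taken with respect to $\Phi(e)$.

The next statement is the complete invariance result of [5], that is, the isomorphism case of their Corollary 4.10. Our proof avoids their product decomposition of $G^{fib}$ (Theorem 4.4) and their computation of the centre of $G$ (Lemma 4.9). We make no claim about that corollary for non-invertible $\Phi$.

**Corollary 4.** *Suppose that $X$ and $X'$ are strongly USF and have no extra spectrum, coincidence rank greater than one, and abelian automorphism groups. Then every bijective Ellis morphism $\Phi:E(X)\to E(X')$ is induced by a conjugacy.*

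*Proof.* By compactness $\Phi$ is a homeomorphism. We use it to identify the two semigroups, so the situation is symmetric in $X$ and $X'$. Choose $x\in X_0$ and $x'\in X_0'$, and take their images as the origins of $Z$ and $Z'$.

We use four simple facts.

- Automorphisms commute with $E$, by continuity.
- An element $f\in L$ is determined by its restriction to $eX$, since $f=fe$.
- The group $G$ acts transitively by permutations on $eX=Gx$.
- The group $\Gamma$ fixes $eX\setminus X_0$ pointwise. This follows from (R), since the elements of $E$ fixing a given point form a closed subsemigroup.

*Hypothesis (1).* Suppose $py=qy$, where $p,q\in J$ and $y$ lies in a singular fibre. Then $p$ and $q$ agree at $ey\in X_0$, and hence on its $\mathrm{Aut}(X)$-orbit $X_0$. By (R) they agree on the rest of $eX$. So $p=q$.

*Hypothesis (2).* Take non-proximal points $y_1,y_2$ in one fibre. Then $ey_1\ne ey_2$, and an element of $G$ carrying $ey_1$ to $ey_2$ is a nontrivial element of $G^{fib}$. Since there is no extra spectrum, $\Gamma\neq\{e\}$.

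Let $\gamma\in\Gamma\setminus\{e\}$. The set of points of $eX$ moved by $\gamma$ is nonempty, contained in $X_0$, and invariant under automorphisms. So it equals $X_0$. We claim that, for $g\in G$,
$$gx\in X_0\iff g\gamma=\gamma g\iff gx'\in X_0'.\tag{C}$$
By symmetry it suffices to prove the first equivalence. If $g$ commutes with $\gamma$, it preserves the set $X_0$ of points moved by $\gamma$.

Conversely, let $gx=\alpha x$ with $\alpha\in\mathrm{Aut}(X)$. For each $\beta\in\mathrm{Aut}(X)$ we have $g\beta x=\beta\alpha x=\alpha\beta x$, so $g=\alpha$ on $X_0$. Hence $g$ permutes $X_0$ and commutes with $\gamma$ there. It also permutes $eX\setminus X_0$, where $\gamma$ is the identity. This proves (C).

Every point of $Z$ has the form $\pi(gx)$ with $g\in G$, so (C) and $(*)$ give hypothesis (2).

*Hypothesis (3).* Let $K$ be the subgroup of $G$ fixing both $x$ and $x'$. By (C) it commutes with $\Gamma$, so $\Gamma K$ is a subgroup.

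This subgroup contains $g^{-1}\gamma g$ for all $g\in G$ and $\gamma\in\Gamma\setminus\{e\}$. Indeed, if $gx\in X_0$, the conjugate equals $\gamma$ by (C). Otherwise (C) shows that $gx$ and $gx'$ both lie in regular fibres. Then $\gamma$ fixes both, and the conjugate lies in $K$. Since there is no extra spectrum, $G^{fib}\subset\overline{\Gamma K}$.

Now let $h\in G$ fix $x$. Then $h\in G^{fib}$, so $h=\lim\gamma_i k_i$ for a net with $\gamma_i\in\Gamma$ and $k_i\in K$. Evaluating at $x$ gives $\gamma_i x\to x$. Applying automorphisms gives $\gamma_i y\to y$ for all $y\in X_0$, and $\gamma_i y=y$ on the rest of $eX$. Hence $\gamma_i\to e$ in $E$, and
$$hx'=\lim\gamma_i k_i x'=\lim\gamma_i x'=x'.$$

Theorem 1 now gives a factor map that induces $\Phi$ and sends $x$ to $x'$. By symmetry there is also a factor map sending $x'$ to $x$. By minimality the two are mutually inverse. ∎

**Remark.** In [5, Corollary 4.10], hypothesis (3) is deduced from the assertion that $G$ acts freely. That assertion fails whenever a regular fibre exists, because the nontrivial group $\Gamma$ fixes such a fibre pointwise. The argument above does not use it.
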